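# Sharp stability, uniformly in the coupling, for δ-potentials on a hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Lotoreichik and Schlosser proved that symmetric decreasing rearrangement of the strength of a δ-potential on a hyperplane lowers the bottom of the spectrum. We add a remainder with the optimal exponent 2 and determine all cases of equality, for their whole class of potentials. For potential wells of arbitrary shape, our estimate holds for all couplings with a constant depending only on the dimension. It follows from a sharp Faber–Krahn inequality that is uniform over all mixtures of Gaussian kernels. The same inequality contains the sharp quantitative Faber–Krahn inequalities for $(-\Delta)^s$, $0<s\le1$, with the optimal dependence on $s$.

## 1. Introduction and results

Let $d\ge2$ and $n=d-1$. We write $B_r$ for the centred ball in $\mathbb R^n$, $B=B_1$, $f^*$ for the symmetric decreasing rearrangement, and $\|\cdot\|$ for the $L^2$ norm. All functions are real, and functions in $L^2(\Omega)$ are extended by zero. The Fraenkel asymmetry of a set with $|\omega|=|B_R|$ is
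$$\mathcal A(\omega)=\inf_a|\omega\triangle(B_R+a)|/|\omega|\in[0,2].$$

Call $\alpha\in L^p(\mathbb R^n)+L^\infty(\mathbb R^n)$, with $1<p<\infty$ and $p\ge n$, *admissible* if there is $\alpha_0\in\mathbb R$ such that $\{|\alpha-\alpha_0|>\varepsilon\}$ has finite measure for every $\varepsilon>0$. The bottom of the spectrum of $-\Delta-\alpha\,\delta_{\mathbb R^n\times\{0\}}$ is
$$\lambda(\alpha)=\inf_{\Psi\in H^1(\mathbb R^d),\ \|\Psi\|=1}\Big(\int_{\mathbb R^d}|\nabla\Psi|^2-\int_{\mathbb R^n}\alpha(x)\Psi(x,0)^2\,dx\Big).$$
The essential spectrum starts at $\lambda_{\rm ess}=-(\alpha_0^+)^2/4$ [BLS, Theorem 2.3]. Put $\alpha^\star=\alpha_0+((\alpha-\alpha_0)^+)^*$.

### Previous results

The optimization theorem of Behrndt, Lotoreichik and Schlosser [BLS, Theorem 3.7] is
$$\lambda(\alpha)\ge\lambda(\alpha^\star).\tag{1}$$
I know of no earlier remainder term in (1). For regular potentials, stability is known under an $L^p$ constraint (Carlen–Frank–Lieb [CFL]) and for wells of fixed depth in a ball (Mazari [M]).

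The strongest related results concern the first Dirichlet eigenvalue $\lambda_s(\omega)$ of $(-\Delta)^s$. For $n\ge2$,
$$\lambda_s(\omega)\ge\big(1+c(n,s)\mathcal A(\omega)^2\big)\lambda_s(B_R).$$
For $s=1$ this is due to Brasco, De Philippis and Velichkov [BDV], and Guerra, Machado and Ramos [GMR] made the constant computable. For $s<1$ it was conjectured by Brasco, Cinti and Vita [BCV] and recently proved by Goldman, Novaga and Ruffini [GNR]. Each of these results treats one fixed homogeneous operator. Inequality (1) involves a family of inhomogeneous operators, whose effective order changes with the coupling.

### New results

If $\lambda(\alpha^\star)=\lambda_{\rm ess}$, then (1) is always an equality. In every other case it is stable.

**Theorem A.** Suppose $\lambda(\alpha^\star)<\lambda_{\rm ess}$. Let $R>0$, $M\ge\max(0,-\alpha_0)$ and $\alpha_M=\max(\alpha,-M)$. There is $c>0$, depending only on $n,\alpha^\star,R,M$, such that
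$$\lambda(\alpha)-\lambda(\alpha^\star)\ge c\inf_{a\in\mathbb R^n}\Big(\int_{B_R}|x|\,|\alpha_M(x+a)-\alpha^\star(x)|\,dx\Big)^2.\tag{2}$$
If $d\ge3$ and $\alpha^\star$ is bounded, the weight $|x|$ can be omitted. In all dimensions, equality holds in (1) if and only if $\alpha$ is a.e. a translate of $\alpha^\star$.

For wells we obtain a dimensional constant. Below, $c_n\in(0,1/8]$ denotes constants depending only on $n$, and $\omega$ is any measurable set with $|\omega|=|B_R|$.

**Theorem B.** For all $\alpha_0\in\mathbb R$ and $\beta>0$, the energy $E(\omega)=\lambda(\alpha_0+\beta1_\omega)$ satisfies
$$E(\omega)\ge E(B'),\qquad |B'|=\big(1-c_n\eta\,\mathcal A(\omega)^2\big)|\omega|,$$
where $B'$ is a ball and $\eta=\min\{1,\beta R(1+\alpha_0^+R)\}$. Consequently,
$$E(\omega)-E(B_R)\ge\frac{2c_n}{3n}\,\eta\,\big[E(B_{R/2})-E(B_R)\big]\,\mathcal A(\omega)^2.\tag{3}$$

Section 6 shows that the exponent 2 cannot be lowered in either theorem, and that $\eta$ cannot be removed.

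Let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. A *Gaussian mixture* is a kernel $K=\int g_t\,\mu(dt)$, where $\mu\ne0$ is a finite positive measure on $(0,\infty)$. We identify radial functions with their profiles and put
$$I_K[f]=\iint K(x-y)f(x)f(y)\,dx\,dy,\qquad N_K(\omega)=\sup_{f\in L^2(\omega),\ \|f\|=1}I_K[f].$$

**Theorem C.** For every Gaussian mixture $K$,
$$N_K(\omega)\le N_K(B'),\qquad |B'|=\big(1-c_n\eta_K\,\mathcal A(\omega)^2\big)|\omega|,$$
where $B'$ is a ball and $\eta_K=\min\{1,\,10R\,|K'(10R)|/K(10R)\}$.

**Corollary D.** For all $n\ge1$ and $0<s\le1$,
$$\lambda_s(\omega)\ge\big(1-c_n\mathcal A(\omega)^2\big)^{-2s/n}\lambda_s(B_R).$$

Thus one may take $c(n,s)=2c_ns/n$ in the inequalities of [BDV, GNR]. Unlike the constants in [GMR, GNR], our $c_n$ comes from compactness and is not explicit. The proofs use neither those results nor the quantitative isoperimetric inequality.

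Two ideas are borrowed. Extracting a truncated parabola from the kernel is due to Yan and Yao [YY]. Obtaining symmetry by reflecting or polarizing a solution goes back to Lopes [Lo] and Bartsch, Weth and Willem [BWW]; here it is applied to a linearization. We use the Hardy–Littlewood, Riesz and Pólya–Szegő inequalities [LL] freely.

## 2. Two tools

### Reduction to the hyperplane

For $\kappa>0$ let $T_\kappa=2(-\Delta+\kappa^2)^{1/2}$ on $\mathbb R^n$. Minimizing in each Fourier mode shows that the minimum of $\|\nabla\Psi\|^2+\kappa^2\|\Psi\|^2$ over $\Psi$ with trace $\phi$ is $\langle\phi,T_\kappa\phi\rangle$. Hence, as in [BLS],
$$\lambda(\alpha)\ge-\kappa^2\iff T_\kappa\ge\alpha\ \text{ as forms}.\tag{4}$$

Let $Y_m=\int_0^\infty e^{-m^2t}g_t\,dt$ be the kernel of $(-\Delta+m^2)^{-1}$. For $\gamma<2\kappa$, the kernel of $(T_\kappa-\gamma)^{-1}$ is
$$K=\frac{\gamma^+}{2}Y_{m_0}+\frac1\pi\int_0^\infty\frac{4p^2}{4p^2+\gamma^2}\,Y_{\sqrt{\kappa^2+p^2}}\,dp,\qquad m_0^2=\kappa^2-\frac{(\gamma^+)^2}4.\tag{5}$$
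This is checked in Fourier space using $\frac1\pi\int_0^\infty\frac{p^2\,dp}{(p^2+a^2)(p^2+b^2)}=\frac1{2(a+b)}$ for $a\ge0$, $b>0$. In particular, $K$ is a Gaussian mixture.

### A remainder in the Riesz inequality

Fix $R>0$ and let $w(x)=\min(|x|,R)$. For $r\le R$ and $|E|\le|B_r|$ put
$$\mathcal D(E,r)=\int(1_{B_r}-1_E)(R^2-w^2)\ \ge\ \int_{E\triangle B_r}|w^2-r^2|.$$
We have $|E\triangle B_r|\le2|B_r\setminus E|$ and $|\{x\in B_r:r^2-|x|^2<t\}|\le C_nr^{n-2}t$. These facts give the first of the bounds
$$|E\triangle B_r|^2\le C_nr^{n-2}\mathcal D(E,r),\qquad \Big(\int_{E\triangle B_r}w\Big)^2\le C_nr^n\mathcal D(E,r).\tag{6}$$
The second follows from the first, from $w\le r+|w^2-r^2|^{1/2}$, and from Cauchy–Schwarz.

**Lemma 1.** Let $K$ be a Gaussian mixture. Let $f=\int1_{E_i}\,di$ and $F=\int1_{B_{r_i}}\,di$ be integrals over a σ-finite measure space, with $r_i\le R$, $|E_i|\le|B_{r_i}|$ and $0<I_K[F]<\infty$. With $\ell=10R$, there is $a\in\mathbb R^n$ such that
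$$I_K[F]-I_K[f]\ge\frac{|K'(\ell)|}{\ell}\,\|F\|_1\int\mathcal D(E_i-a,r_i)\,di.$$

*Proof.* Since $K\ge K(2R)>0$ on $B_{2R}$, we have $\|F\|_1<\infty$. Put $k(x)=(\ell^2-|x|^2)^+$. The function $|K'(r)|/r$ decreases, so $K-\frac{|K'(\ell)|}{2\ell}k$ is nonnegative and radially nonincreasing. Apply the Riesz inequality with this kernel to each pair $E_i,E_j$. It then remains to show
$$I_k[F]-I_k[f]\ge2\|F\|_1\int\mathcal D(E_i-a,r_i)\,di.$$

Let $X,X'$ be independent random points with density $f/\|F\|_1$. Place the remaining probability at a point $\infty$, whose distance to every point, including itself, is infinite. Put $J=\mathbb E\min(|X-X'|^2,\ell^2)$. Then
$$I_k[F]-I_k[f]=\|F\|_1^2J-2\|F\|_1\int|x|^2F.$$
The required inequality is therefore equivalent to
$$J\ge2\,\mathbb E\min(|X-a|^2,R^2).$$

This is trivial if $J\ge2R^2$. Otherwise some $x_0\in\mathbb R^n$ satisfies $\mathbb E\min(|X-x_0|^2,\ell^2)<2R^2$, and so $\mathbb P(|X-x_0|\le2R)\ge\frac12$. Let $S$ be the event $|X-x_0|\le5R$, and put
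$$q=1-\mathbb P(S),\qquad a=\mathbb E[X\mid S],\qquad V=\mathbb E\big[|X-a|^21_S\big]\le2R^2.$$
Count the pairs with both points within $5R$ of $x_0$, and those with one point within $2R$ and the other beyond $5R$. This gives
$$J\ge2(1-q)V+9R^2q\ge2V+5R^2q\ge2\,\mathbb E\min(|X-a|^2,R^2).\qquad\square$$

## 3. Proof of Theorem A

Replacing $\alpha$ by $\alpha_M$ preserves $\alpha^\star$ and does not increase $\lambda(\alpha)$. So for (2) we may assume $\alpha\ge-M$. Put
$$U=\alpha+M,\qquad W=\alpha^\star+M,\qquad \kappa^2=-\lambda(\alpha^\star),$$
and let $K$ be the kernel of $(T_\kappa+M)^{-1}$. For $s>0$ we have $\{W>s\}=B_{\rho(s)}$ with $\rho(s)\in[0,\infty]$, and $|\{U>s\}|\le|B_{\rho(s)}|$.

Let $\mathfrak d$ be the infimum over $a$ of the integral in (2). Then $\mathfrak d\le2R\int_{B_R}W$. We claim that
$$\mathfrak d^2\le Ce,\qquad e:=\langle\phi,(T_\kappa-\alpha)\phi\rangle,\tag{7}$$
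for every normalized $0\le\phi\in H^{1/2}$. Since $\mathfrak d$ is bounded, we may assume that $e$ is small.

*Choice of levels.* By [BLS, Theorem 2.7, Propositions 3.2 and 3.4], zero is a simple isolated eigenvalue of $T_\kappa-\alpha^\star\ge0$. As in [BLS, Lemma 3.9],
$$\langle\phi^*,T_\kappa\phi^*\rangle\le\langle\phi,T_\kappa\phi\rangle,\qquad\int\alpha\phi^2\le\int\alpha^\star(\phi^*)^2.$$
Hence the normalized ground state $\psi\ge0$ is symmetric decreasing, and $\|\phi^*-\psi\|^2\le Ce$. Moreover $\psi=K*(W\psi)>0$.

Write $\{\phi^*>t\}=B_{\varrho(t)}$ and $\mathcal I=[\psi(2R)/4,\psi(2R)/2]$. For small $e$ and $t\in\mathcal I$, closeness to $\psi$ gives $\varrho(t)\ge R$. Chebyshev's inequality gives $\varrho(t)\le R'$ for a fixed $R'$.

*The Riesz deficit.* Let $f=U\phi$ and $F=W\phi^*$, which lie in $H^{-1/2}$. We use the duality formula
$$I_K[f]=\sup_h\big(2\langle f,h\rangle-\langle h,(T_\kappa+M)h\rangle\big).$$
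Taking $h=\phi$ gives $I_K[f]\ge\langle\phi,(T_\kappa+M)\phi\rangle-2e$. Since $T_\kappa+M\ge W$, the same formula gives
$$I_K[F]\le\int W(\phi^*)^2\le\langle\phi,(T_\kappa+M)\phi\rangle.$$
Thus $I_K[F]-I_K[f]\le2e$.

Now $f=\iint1_{E_{s,t}}\,ds\,dt$ and $F=\iint1_{B_{r}}\,ds\,dt$, where
$$E_{s,t}=\{U>s\}\cap\{\phi>t\},\qquad r=r(s,t)=\min(\rho(s),\varrho(t)).$$
By the Riesz inequality, each pair of indices contributes a nonnegative amount to $I_K[F]-I_K[f]$. We may therefore restrict to $t\in\mathcal I$. The restricted mass $\int_{\mathcal I}\int_0^\infty|B_r|\,ds\,dt$ lies between $|\mathcal I|\int_{B_R}W>0$ and $|\mathcal I|\int_{B_{R'}}W$. Lemma 1, with $R'$ in place of $R$, gives a point $a$ with
$$\int_{\mathcal I}\int_0^\infty\mathcal D(E_{s,t}-a,r)\,ds\,dt\le Ce.$$

*Return to the potential.* Let $A_s=\{U>s\}-a$. For $t\in\mathcal I$,
$$\int_{B_R\cap(A_s\triangle B_{\rho(s)})}|x|\,dx\le C\big(r^n\,\mathcal D(E_{s,t}-a,r)\big)^{1/2}.$$
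Indeed, if $\rho(s)\ge\varrho(t)$, the domain of integration lies in $B_r\setminus(E_{s,t}-a)$, and (6) applies. Otherwise $r=\rho(s)$, and we apply (6) to $A_s$, using $\mathcal D(A_s,r)\le\mathcal D(E_{s,t}-a,r)$.

Integrating in $s,t$ and using Cauchy–Schwarz proves (7). If $n\ge2$ and $W$ is bounded, use the first bound in (6) instead and integrate over $s\le\|W\|_\infty$. This gives (7) without the weight.

Passing to $|\phi|$ does not increase the form, so $T_\kappa-\alpha\ge c\mathfrak d^2$. After decreasing $c$ we have $c\mathfrak d^2\le\kappa$. For $\kappa'=\kappa-c\mathfrak d^2/2$,
$$T_{\kappa'}\ge T_\kappa-2(\kappa-\kappa')\ge\alpha.$$
By (4), $\lambda(\alpha)-\lambda(\alpha^\star)\ge\kappa^2-\kappa'^2\ge c\kappa\mathfrak d^2/2$. This is (2).

*Equality.* If $\lambda(\alpha)=\lambda(\alpha^\star)$, apply (2) with $R=M=j\to\infty$. We obtain $a_j$ such that $\alpha(\cdot+a_j)\to\alpha^\star$ locally in measure. The $a_j$ are bounded, since otherwise a subsequence of these translates would converge to $\alpha_0\not\equiv\alpha^\star$. A limit point $a$ satisfies $\alpha(\cdot+a)=\alpha^\star$. The converse is clear. $\square$

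## 4. Proof of Theorem C

### 4.1. Normalization

By scaling, assume $R=1$ and $\int\min(t,t^{-n/2})\,\mu(dt)=1$. Put
$$\Phi(z)=\int_{(0,1]}(1-e^{-tz})\,\mu(dt),\qquad G=\int_{(1,\infty)}g_t\,\mu(dt),\qquad L=\Phi(-\Delta),$$
$$\mathcal E[f]=\mu((0,1])\|f\|^2-I_K[f]=\int\Phi(|\xi|^2)|\hat f|^2-I_G[f],\qquad\|f\|_\Phi^2=\int\big(1+\Phi(|\xi|^2)\big)|\hat f|^2.$$
Then $\Phi$ is concave, with $\Phi(z)\le z$, $0\le z\Phi'\le\Phi$ and $z^2|\Phi''|\le2\Phi$. The function $G$ and its first two derivatives are bounded by $C_n$.

Let $\Lambda(\Omega)=\mu((0,1])-N_K(\Omega)$ be the infimum of $\mathcal E$ over normalized $f\in L^2(\Omega)$. For $|\Omega|<\infty$ the operator with kernel $K(x-y)$ on $L^2(\Omega)$ is compact, because $K$ is an $L^1$ limit of bounded kernels. So there is a normalized minimizer $u\ge0$, which we call a ground state. Since $K*u\ge0$, it satisfies
$$Lu\le\Lambda(\Omega)u+G*u\quad\text{on }\mathbb R^n,\quad\text{with equality on }\Omega.\tag{8}$$
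By the Riesz inequality, $\Lambda(\omega)\ge\Lambda(B)$, and $B$ has a symmetric decreasing ground state. Its $\|\cdot\|_\Phi$ norm is at most $C_n$, since $\Phi(z)\le z$.

The unitary dilation $D_sf(x)=e^{-s/2}f(e^{-s/n}x)$ multiplies the volume of the support by $e^s$. Its generator is $Z=-\frac12-\frac1nx\cdot\nabla$. We have
$$\mathcal E[D_sf]=\int\Phi(e^{-2s/n}|\xi|^2)|\hat f|^2-e^sI_{G(e^{s/n}\cdot)}[f].$$
For $f\in L^2(B)$ and $|s|\le1$, Taylor's formula gives
$$\mathcal E[D_sf]=\mathcal E[f]-s\mathcal V[f]+O_n(s^2\|f\|_\Phi^2),\tag{9}$$
where $\mathcal V$ is a quadratic form with $|\mathcal V[f]|\le C_n\|f\|^2_\Phi$.

In particular, $\Lambda(B')\le\Lambda(B)+C_n(1-|B'|/|B|)$ for balls with $\frac12\le|B'|/|B|\le1$. It therefore suffices to prove
$$\Lambda(\omega)-\Lambda(B)\ge c_n\eta_K\mathcal A(\omega)^2.$$
Suppose this fails. Then there are normalized kernels $K_k$ and sets $\omega_k$ with $|\omega_k|=|B|$ and $\mathcal A_k=\mathcal A(\omega_k)>0$ such that
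$$\delta_k:=\Lambda_k(\omega_k)-\Lambda_k(B)=o(\eta_{K_k}\mathcal A_k^2).\tag{10}$$
Let $u_k$ be a ground state of $\omega_k$ and $\psi_k=\psi_k^*$ a ground state of $B$. We pass to subsequences freely. From now on, constants may depend on the sequence but not on $k$.

### 4.2. The limit form

We may assume that $t\mu_k|_{(0,1]}\to\nu$ weakly on $[0,1]$ and $t^{-n/2}\mu_k|_{(1,\infty)}\to\nu'$ weakly on $[1,\infty]$. The masses of $\nu$ and $\nu'$ add up to 1. Then $\Phi_k$ and $G_k$ converge pointwise to
$$\Phi_\infty(z)=\int_{[0,1]}\frac{1-e^{-tz}}t\,\nu(dt),\qquad G_\infty(x)=(4\pi)^{-n/2}\int_{[1,\infty]}e^{-|x|^2/4t}\,\nu'(dt),$$
where the integrands are extended continuously. Define
$$\mathcal E_\infty[f]=\int\Phi_\infty(|\xi|^2)|\hat f|^2-I_{G_\infty}[f]\quad\text{on}\quad\mathcal X=\{f\in L^2(B):\|f\|_{\Phi_\infty}<\infty\},$$
and let $\Lambda_\infty$ be its infimum over normalized $f$. There are two cases.

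* **Local case:** $\nu$ is the unit mass at 0. Then $\Phi_\infty(z)=z$ and $\|G_k\|_\infty\to0$, and $\mathcal E_\infty$ is the Dirichlet integral on $H_0^1(B)$. By Fourier inversion, $L_k\chi\to-\Delta\chi$ uniformly for $\chi\in C_c^\infty$.
* **Nonlocal case:** all other limits. Then $\lim K_k(10)>0$.

**Lemma 2.**

(a) $\mathcal E_\infty$ has a normalized minimizer $\psi\ge0$, unique up to sign. It is symmetric decreasing and positive in $B$. Moreover $\Lambda_k(B)\to\Lambda_\infty$ and $\psi_k\to\psi$ in $L^2$.

(b) Let $|\Omega_k\setminus B|\to0$, and let $f_k\in L^2(\Omega_k)$ be normalized with $\limsup\mathcal E_k[f_k]\le\Lambda_\infty$. Then $(f_k)$ is precompact in $L^2$, and its limit points lie in $\{\pm\psi\}$.

(c) Let $|\Omega_k\setminus B|\to0$ and $\Lambda_k(\Omega_k)\to\Lambda_\infty$, and let $U_k$ be ground states of $\Omega_k$. For large $k$ and all normalized $0\le f\in L^2(\Omega_k)$,
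$$\|f-U_k\|_{\Phi_k}^2\le C\big(\mathcal E_k[f]-\Lambda_k(\Omega_k)\big).$$

(d) The distribution $Z\psi\in\mathcal D'(\mathbb R^n)$ does not belong to $\mathcal X$.

*Proof.* Inward dilation and mollification show that $C_c^\infty(B)$ is dense in $\mathcal X$. Hence $\limsup\Lambda_k(B)\le\Lambda_\infty$. Testing with a nonnegative function gives $\Lambda_\infty<\Phi_\infty(\infty)$, because either $\Phi_\infty$ is strictly increasing or $G_\infty>0$.

Let $f_k$ be as in (b), with weak limit $f\in L^2(B)$. Since $f_k1_{B^c}\to0$ in $L^1$, we have $\hat f_k\to\hat f$ pointwise and boundedly, and $I_{G_k}[f_k]\to I_{G_\infty}[f]$. For each $S>0$,
$$\int\Phi_k|\hat f_k|^2\ge\int_{|\xi|^2\le S}\Phi_k|\hat f_k|^2+\Phi_k(S)\Big(1-\int_{|\xi|^2\le S}|\hat f_k|^2\Big).\tag{11}$$
Letting $k\to\infty$ and then $S\to\infty$ gives $f\in\mathcal X$ and
$$\Lambda_\infty\ge\liminf\mathcal E_k[f_k]\ge\mathcal E_\infty[f]+\Phi_\infty(\infty)(1-\|f\|^2).$$
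Since $\mathcal E_\infty[f]\ge\Lambda_\infty\|f\|^2$, this forces $\|f\|=1$. So the convergence is strong and $f$ is a minimizer. This applies in particular to $\psi_k$.

Uniqueness is classical in the local case. In the nonlocal case, positivity of the Gaussians gives $\mathcal E_\infty[|f|]<\mathcal E_\infty[f]$ whenever $f$ changes sign. Two independent minimizers would have a nonzero linear combination with integral zero, which is impossible.

For $0\le f\in\mathcal X$, $f\ne0$, the function $s\mapsto\mathcal E_\infty[D_sf]$ is a nonzero positive mixture of the function $-e^s(\int f)^2$ and of functions $\int h(e^{-2s/n}|\xi|^2)|\hat f|^2$ with $h'>0$. Each has a strictly negative derivative. Thus $\psi$ cannot be supported in a smaller ball, which completes (a) and (b). By Fatou's lemma we also get
$$\liminf_{s\downarrow0}s^{-1}\big(\mathcal E_\infty[D_{-s}\psi]-\Lambda_\infty\big)>0.$$
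If $Z\psi\in\mathcal X$, then $D_{-s}\psi-\psi=-\int_0^sD_{-r}Z\psi\,dr$ is $O(s)$ in $\mathcal X$. As $\psi$ is a minimizer, this implies $\mathcal E_\infty[D_{-s}\psi]-\Lambda_\infty=O(s^2)$, a contradiction. This proves (d).

For (c), put $Q_k=\mathcal E_k-\Lambda_k(\Omega_k)\|\cdot\|^2$. For large $k$ we have $Q_k\ge c\|\cdot\|^2$ on the orthogonal complement of $U_k$ in $L^2(\Omega_k)$. Otherwise (b) would give two mutually orthogonal sequences converging to $\pm\psi$. Therefore
$$Q_k[f-U_k]=Q_k[f]\ge c\big(1-\langle f,U_k\rangle^2\big)\ge\tfrac c2\|f-U_k\|^2.$$
Finally, $\|h\|_{\Phi_k}^2\le Q_k[h]+C\|h\|^2$ on $L^2(\Omega_k)$. $\square$

By (c) and the Riesz inequality,
$$\|u_k^*-\psi_k\|\le C\sqrt{\delta_k}.\tag{12}$$

### 4.3. Centring

We translate $\omega_k$ so that
$$|\omega_k\setminus B|\to0,\qquad u_k\to\psi\ \text{ in }L^2.\tag{13}$$
By Lemma 2(b), only the first statement needs proof.

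*Nonlocal case.* Apply Lemma 1 to the level sets of $u_k$ and $u_k^*$. We have $I_{K_k}[u_k^*]-I_{K_k}[u_k]\le\delta_k$ and $|K_k'(10)|\ge c\eta_{K_k}$. After a translation, (6), Cauchy–Schwarz and (12) give
$$\int w\,|u_k-\psi_k|\le C\sqrt{\delta_k/\eta_{K_k}}=o(\mathcal A_k),\qquad w=\min(|x|,1).\tag{14}$$
Thus $\int_{B\setminus\omega_k}w\psi\to0$, and (13) follows because $\psi>0$ in $B$.

*Local case.* The energy bound gives $\limsup_k\int_{|\xi|^2>S}|\hat u_k|^2\le C/S$. Hence $\langle u_k,g_t*u_k\rangle\ge\frac12$ for a fixed small $t$ and large $k$. Since $\|u_k\|_1\le C$, we can translate so that $g_t*u_k(0)\ge c>0$.

The same frequency bound gives convergence $u_k\to u$ weakly in $L^2$, strongly in $L^2_{\rm loc}$, and a.e. The limit satisfies $0\le u\in H^1$, $u\ne0$ and $|\{u>0\}|\le|B|$. By (8), $-\Delta u\le\Lambda_\infty u$, so $\|\nabla u\|^2\le\Lambda_\infty\|u\|^2$. It follows that $u^*$ is a multiple of $\psi$ and $\|\nabla u\|=\|\nabla u^*\|$.

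The Brothers–Ziemer theorem [BZ] says that this equality forces $u$ to be a translate of $u^*$, provided $\nabla u^*\ne0$ a.e. on $\{u^*>0\}$. That condition holds for $\psi$. After a further translation, $u>0$ in $B$, which gives (13).

In this case we adjust the centre once more. Let $\zeta=(\frac14-|x|^2)^+$. The $C^1$ functions $u_k*\zeta$ converge uniformly to $\psi*\zeta$. The latter has its only maximum at 0, because $\psi$ is strictly decreasing in $B$. Translating a maximum point of $u_k*\zeta$ to the origin therefore preserves (13) and gives
$$\int_{B_{1/2}}x\,u_k(x)\,dx=0.\tag{15}$$

### 4.4. Union and intersection

Put
$$\varepsilon_k=\frac{|\omega_k\setminus B|}{|B|},\qquad\tau_k=\tfrac12\|u_k^2-\psi_k^2\|_1,\qquad\theta_k=\varepsilon_k+\tau_k.$$
Then $\theta_k\to0$, $\mathcal A_k\le2\theta_k$ and $\delta_k=o(\theta_k^2)$.

Let $p_k^+=\max(u_k,\psi_k)^*$ and $p_k^-=\min(u_k,\psi_k)^*$. These functions have squared norms $1\pm\tau_k$ and are supported in balls of volume $(1\pm\varepsilon_k)|B|$. So we can write
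$$p_k^\pm=\sqrt{1\pm\tau_k}\,D_{s_k^\pm}f_k^\pm,\qquad s_k^\pm=\log(1\pm\varepsilon_k),\tag{16}$$
with normalized $0\le f_k^\pm\in L^2(B)$.

**Lemma 3.** $\|f_k^\pm-\psi_k\|_{\Phi_k}\le C\theta_k$ and $\|u_k-\psi_k\|_1\le C\theta_k$.

*Proof.* For real numbers,
$$\max(a,b)\max(a',b')+\min(a,b)\min(a',b')\ge aa'+bb'.$$
Together with the Riesz inequality, this gives
$$\mathcal E_k[p_k^+]+\mathcal E_k[p_k^-]\le\mathcal E_k[u_k]+\mathcal E_k[\psi_k]=2\Lambda_k(B)+\delta_k.$$
Let $\rho_\pm=\|f_k^\pm-\psi_k\|_{\Phi_k}$. Then $|\mathcal V_k[f_k^\pm]-\mathcal V_k[\psi_k]|\le C(\rho_\pm+\rho_\pm^2)$. By (9), Lemma 2(c) and Young's inequality, for large $k$,
$$\mathcal E_k[D_{s_k^\pm}f_k^\pm]\ge\Lambda_k(B)+c\rho_\pm^2-s_k^\pm\mathcal V_k[\psi_k]-C\varepsilon_k^2.$$
Multiply by $1\pm\tau_k$ and add. The first-order terms cancel, since $\sum_\pm(1\pm\tau_k)s_k^\pm=O(\theta_k^2)$. Hence $\rho_\pm^2\le C(\delta_k+\theta_k^2)\le C\theta_k^2$. Finally,
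$$\|u_k-\psi_k\|_1=\int(p_k^+-p_k^-)=\sum_\pm\pm\sqrt{(1\pm\tau_k)(1\pm\varepsilon_k)}\int f_k^\pm\le C\theta_k.\qquad\square$$

### 4.5. Linearization in the local case

**Lemma 4.** In the local case, $\tau_k=o(\theta_k)$.

*Proof.* The operator $e^{-tL_k}$ is convolution with the probability measure $P_k^t=\int_{[0,\infty)}g_r\,\rho_k^t(dr)$. Here $g_0$ is the Dirac mass, and $\rho_k^t$ is the compound Poisson law with Laplace transform $e^{-t\Phi_k}$. Since $\Phi_k(z)\to z$, this law converges weakly to the unit mass at $t$. The map $r\mapsto g_r\in L^1$ is continuous for $r>0$. Hence $P_k^t\to g_t$ in total variation for each $t>0$.

*Step 1: pointwise bounds.* By (8), $L_ku_k\le Cu_k+o(1)$ uniformly. Integrating $\frac d{dt}(e^{Ct}P_k^t*u_k)$ gives, for fixed $t>0$,
$$u_k\le e^{Ct}g_t*u_k+o(1)+e^{Ct}|P_k^t-g_t|*u_k.$$
The measure in the last term has mass $o(1)$. Iterating the inequality yields $u_k\le e^{Ct}g_t*u_k+o(1)$ uniformly. By (13), $g_t*u_k\to g_t*\psi$ uniformly. Letting $k\to\infty$ and then $t\downarrow0$, we obtain
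$$\limsup_k\|u_k\|_{L^\infty(\{|x|\ge r\})}\le\psi(r),\qquad0\le r\le1.\tag{17}$$
The same bound holds for $\psi_k$.

*Step 2: compactness.* By Lemma 3, $v_k=(u_k-\psi_k)/\theta_k$ is bounded in $L^1(\mathbb R^n)$. By (8),
$$L_kv_k\le\Lambda_k(B)v_k+G_k*v_k+\frac{\delta_k}{\theta_k}u_k\quad\text{in }B.\tag{18}$$
The last two terms tend to zero in $L^1(B)$. Thus $(L_kv_k)^+$ is bounded in $L^1(B)$. Also, $\int\chi L_kv_k=\int v_kL_k\chi$ is bounded for each test function $\chi$. It follows that $L_kv_k$ is bounded in $L^1_{\rm loc}(B)$.

Let $S_k=\int_0^1P_k^t\,dt$, which converges in total variation to $\int_0^1g_t\,dt\in L^1$. Fix $r<1$ and $\chi\in C_c^\infty(B_{(1-r)/2})$ with $\chi=1$ near 0. Then
$$v_k=P_k^1*v_k+(\chi S_k)*L_kv_k+\big(L_k[(1-\chi)S_k]\big)*v_k.$$
On $B_r$, the first two terms are convolutions of $L^1$-bounded sequences with kernels converging in total variation to $L^1$ functions. They are precompact in $L^1(B_r)$ by the Kolmogorov–Riesz criterion. The third term is bounded in $C^1$, because $(1-\chi)g_t$ is bounded in $C^3(\mathbb R^n)$ uniformly in $t\ge0$, and $\|L_kh\|_\infty\le\|\Delta h\|_\infty$.

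Hence $v_k\to v$ in $L^1_{\rm loc}(B)$ along a subsequence, with $v\in L^1(B)$. By (18),
$$-\Delta v\le\Lambda_\infty v\quad\text{in }B.$$
By (17) and $\psi(1)=0$,
$$\theta_k^{-1}(u_k^2-\psi_k^2)=v_k(u_k+\psi_k)\to2v\psi1_B\quad\text{in }L^1(\mathbb R^n).\tag{19}$$
It remains to show that $v=0$.

*Step 3: $v$ solves the equation.* By (12), $\int_{B_r}u_k\le\int_{B_r}u_k^*\le\int_{B_r}\psi_k+o(\theta_k)$. So $\int_{B_r}v\le0$ for $r<1$. On the other hand, (19) gives
$$0=\int_Bv\psi=\int_0^1|\psi'(r)|\Big(\int_{B_r}v\Big)dr.$$
Thus $\int_{B_r}v=0$ for all $r<1$. The nonnegative distribution $(\Delta+\Lambda_\infty)v$ therefore annihilates all radial test functions, so it vanishes. In particular, $v$ is real analytic in $B$.

*Step 4: polarization.* Let $H=\{x\cdot e>0\}$ for a unit vector $e$, and let $\tilde f$ be the reflection of $f$ in $\partial H$. The polarization $f^H$ equals $\max(f,\tilde f)$ on $H$ and $\min(f,\tilde f)$ elsewhere. Sets are polarized through their indicator functions. Polarization preserves integrals over centred balls and all $L^p$ norms. Moreover $I_K[f^H]\ge I_K[f]$ for $f\ge0$ and radially nonincreasing $K$ [Ba].

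Consequently $u_k^H\in L^2(\omega_k^H)$, $|\omega_k^H\setminus B|=|\omega_k\setminus B|$, and
$$\Lambda_k(B)\le\Lambda_k(\omega_k^H)\le\mathcal E_k[u_k^H]\le\Lambda_k(B)+\delta_k.$$
By Lemma 2(c), ground states $U_k$ of $\omega_k^H$ satisfy $\|U_k-u_k^H\|=o(\theta_k)$. Since $\psi_k$ is radial, $u_k^H-\psi_k=\theta_kv_k^H$. So $(U_k-\psi_k)/\theta_k$ is bounded in $L^1(\mathbb R^n)$ and converges to $v^H$ in $L^1_{\rm loc}(B)$.

This sequence satisfies (18) with $U_k$ in place of $u_k$. Hence $-\Delta v^H\le\Lambda_\infty v^H$ in $B$. Since $\int_{B_r}v^H=0$ for all $r<1$, the argument of Step 3 shows that $v^H$ is analytic too.

Now $(v^H-v)(v^H-\tilde v)=0$ in $B$, so one of these analytic factors vanishes identically. Thus $v-\tilde v$ has one sign on $B\cap H$. By (15),
$$\int_{B_{1/2}\cap H}(x\cdot e)(v-\tilde v)=0.$$
Therefore $v=\tilde v$ on $B_{1/2}$, and by analyticity on $B$. As $e$ is arbitrary, $v$ is radial. Its integrals over all $B_r$ vanish, so $v=0$. The lemma follows from (19). $\square$

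### 4.6. The contradiction

We may assume $\varepsilon_k/\theta_k\to\varepsilon_0$ and $\tau_k/\theta_k\to\tau_0$, where $\varepsilon_0+\tau_0=1$. By Lemma 3, we may also assume that $(f_k^+-\psi_k)/\theta_k$ converges weakly in $L^2$ to some $h$. Lower semicontinuity gives $h\in\mathcal X$. Since $f_k^+$ and $\psi_k$ are normalized and converge to $\psi$, we have $\langle h,\psi\rangle=0$. By (16),
$$0\le q_k:=\frac{p_k^+-\psi_k}{\theta_k}\longrightarrow q:=h+\frac{\tau_0}2\psi+\varepsilon_0Z\psi\quad\text{in }\mathcal D'(\mathbb R^n).$$
We claim that $q=0$.

In the nonlocal case, the Hardy–Littlewood inequality with the weight $1-w$, together with (14), gives
$$\int wq_k\le\theta_k^{-1}\int w\big(\max(u_k,\psi_k)-\psi_k\big)\to0.$$
So $q$ is a nonnegative measure supported at the origin. Since $h,\psi\in L^1$, the formula for $q$ shows that $\langle q,\chi(\cdot/r)\rangle\to0$ as $r\downarrow0$ for every test function $\chi$. Hence $q=0$.

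In the local case, Lemma 4 gives $\int\psi_kq_k\le\tau_k/(2\theta_k)\to0$. For large $k$, the monotone functions $\psi_k$ are uniformly positive on each compact subset of $B$. So $q=0$ in $B$. Here $\psi\in H_0^1(B)$, so $q$ is a function in $L^2(B)$, and again $q=0$.

If $\varepsilon_0=0$, then $h=-\psi/2$, contradicting $\langle h,\psi\rangle=0$. If $\varepsilon_0>0$, then $Z\psi\in\mathcal X$, contradicting Lemma 2(d). Thus (10) is impossible, and Theorem C is proved. $\square$

## 5. Proofs of Theorem B and Corollary D

**Lemma 5.** The kernel (5) satisfies $|K'(10)|\ge c\min\{K(10),\,1+\gamma^+\}$ with $c=c(n)>0$.

*Proof.* We have $|Y_m'|\ge mY_m$. Indeed, in terms of modified Bessel functions the quotient $|Y_m'|/Y_m$ is $m\mathsf K_{n/2}(mr)/\mathsf K_{n/2-1}(mr)$, and $\mathsf K_\nu$ increases with $|\nu|$. Also,
$$|Y_m'(r)|=\int_0^\infty e^{-m^2t}\frac r{2t}g_t(r)\,dt$$
decreases in $m$ and is at most $C_nr^{1-n}$.

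If $m_0\ge1$, all masses in (5) are at least 1, so $|K'|\ge K$. If $m_0<1$ and $\gamma\ge1$, the first term of (5) gives $|K'(10)|\ge c\gamma$.

If $m_0<1$ and $\gamma<1$, then $\kappa^2<5/4$, and the range $1\le p\le2$ gives $|K'(10)|\ge c/(1+\gamma^2)$. This suffices for $\gamma\ge-1$. For $\gamma<-1$, the range $p\le1$ contributes at most $C\gamma^{-2}$ to $K(10)$, since $Y_m(10)\le C/m$. The range $p\ge1$ contributes at most $|K'(10)|$. Hence $K(10)\le C|K'(10)|$. $\square$

**Proof of Theorem B.** By scaling, let $R=1$. Take any $\kappa>0$ with $-\kappa^2<E(B')$. Since $E(B')\le\lambda_{\rm ess}$, we have $2\kappa>\alpha_0$. Let $K$ be the kernel (5) with $\gamma=\alpha_0$. By (4),
$$E(\Omega)\ge-\kappa^2\iff T_\kappa-\alpha_0\ge\beta1_\Omega\iff\beta N_K(\Omega)\le1.\tag{20}$$
Thus $1\ge\beta N_K(B')\ge\beta|B'|K(10)$, where $|B'|\ge|B|/2$. Lemma 5 now gives $\eta_K\ge c(n)\eta$.

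If the constant in Theorem B is small enough, Theorem C and domain monotonicity yield $N_K(\omega)\le N_K(B')\le1/\beta$. Hence $E(\omega)\ge-\kappa^2$. Letting $-\kappa^2\uparrow E(B')$ proves the first assertion.

For (3), rescale the variable $x$ only. This shows that $\sigma\mapsto E(B_{R/\sqrt\sigma})$ is an infimum of nondecreasing affine functions, hence concave. Compare it with its chord over $[1,4]$ at the point $\sigma=(|\omega|/|B'|)^{2/n}$, which satisfies $1+\frac2nc_n\eta\mathcal A(\omega)^2\le\sigma\le4$. $\square$

**Proof of Corollary D.** We define $\lambda_s(\omega)$ as the infimum of $\int|\xi|^{2s}|\hat f|^2$ over normalized $f\in L^2(\omega)$. For open sets this is at most the usual Dirichlet eigenvalue, and for balls the two agree. So the result also covers the usual definition.

For $s<1$ take $\mu_j=\frac s{\Gamma(1-s)}t^{-1-s}1_{\{t>1/j\}}\,dt$. For $s=1$ let $\mu_j$ be the point mass of size $j$ at $1/j$. Then $\int(1-e^{-tz})\mu_j(dt)\uparrow z^s$. The quotient $r|K_j'(r)|/K_j(r)$ tends to $n+2s$ in the first case and to $\infty$ in the second. So $\eta_{K_j}=1$ for large $j$, and Theorem C gives
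$$\lambda_s(\omega)\ge\|K_j\|_1-N_{K_j}(\omega)\ge\|K_j\|_1-N_{K_j}(B'),\qquad|B'|=\big(1-c_n\mathcal A(\omega)^2\big)|\omega|.$$
Apply the frequency splitting (11), with these symbols, to ground states of $B'$. It shows that the lower limit of the right side is at least $\lambda_s(B')=(|B'|/|\omega|)^{-2s/n}\lambda_s(B_R)$. $\square$

## 6. Optimality

**The exponent for $d\ge3$.** Assume $E(B)<\lambda_{\rm ess}$. Let $S=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$ and $\sigma=\operatorname{tr}(S^2)/n=1+O(\varepsilon^2)$. If $\Psi$ is radial in $x$, replacing it by $\Psi(Sx,y)$ multiplies $\|\nabla_x\Psi\|^2$ by $\sigma$. Therefore
$$E(S^{-1}B)\le E(B_{1/\sqrt\sigma})\le E(B)+O(\varepsilon^2),\qquad\text{while}\qquad\mathcal A(S^{-1}B)\asymp\varepsilon.$$
So the exponent 2 cannot be lowered in Theorem A or B.

The same change of variables and Jensen's inequality on spheres give $\lambda_s(S^{-1}B)\le\sigma^s\lambda_s(B)$. For $n\ge2$, the best constant $c(n,s)$ is thus comparable to $s$ throughout $(0,1]$.

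**The exponent for $d=2$.** Again assume $E(B)<\lambda_{\rm ess}$. Let $\omega=(-1,1-\varepsilon)\cup(1,1+\varepsilon)$, so that $\mathcal A(\omega)\asymp\varepsilon$. The trace $\psi\in H^{1/2}(\mathbb R)$ of the ground state for $B$ satisfies $T_\kappa\psi=(\alpha_0+\beta1_B)\psi\in L^p$ for all $2\le p<\infty$. Hence $\psi$ is Hölder continuous of every order below 1. Using this ground state as a trial function gives $E(\omega)-E(B)=O(\varepsilon^b)$ for every $b<2$. So no exponent below 2 is possible.

**The factor $\eta$.** Fix $\alpha_0\ge0$ if $d=2$, or $\alpha_0>0$ if $d=3$, and fix a bounded $\omega$ with $|\omega|=|B|$. Formula (5) with $\gamma=\alpha_0$ gives $|K'(r)|\le C(r^{1-n}+r^{-n})$ uniformly in $\kappa$. So $K-K(1)$ is bounded in $L^1_{\rm loc}$, and
$$N_K(\Omega)=|\Omega|K(1)+O(1)$$
for all $\Omega$ in a fixed ball.

In these cases $K(1)\to\infty$ as $m_0\downarrow0$. By (20), for every $\beta>0$ we have $E(\omega)=-\kappa^2<\lambda_{\rm ess}$ with $\beta N_K(\omega)=1$. Thus $K(1)\asymp1/\beta$ as $\beta\downarrow0$. If $B'\subset B$ and $E(\omega)\ge E(B')$, then $N_K(B')\ge N_K(\omega)$, which forces $|\omega|-|B'|=O(\beta)$. The linear dependence of $\eta$ on small $\beta$ is therefore necessary.
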